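\documentclass[letter,english]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}

\title{A product theorem of optimal order in perfect Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
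We determine, up to a factor depending only on the group, the best exponent in de Saxc\'e's discretized Product Theorem for simple Lie groups. The lower bound holds in all perfect Lie groups, and requires non-concentration at a single scale.
\end{abstract}

\section{Introduction}

This paper is about the rate of growth in the discretized Product Theorem. De Saxc\'e \cite{saxce} proved that a set of dimension $\sigma$ at scale $\delta$ in a simple Lie group of dimension $d$, if it is not concentrated near points or subgroups, grows by a factor $\delta^{-\epsilon(\sigma)}$ under triple products. We show that the best exponent is of order $\sigma(d-\sigma)$, and we answer the same question for the more general forms of the theorem.

Let $G$ be a connected real Lie group with a left-invariant Riemannian metric. The covering number of a set $A$ by balls of radius $\delta$ is written $N(A,\delta)$. We say that $A$ is \emph{$\rho$-away from subgroups} if for each proper closed connected subgroup $H$, some $a\in A$ satisfies $d(a,H)>\rho$. The group $G$ is \emph{perfect} if its Lie algebra satisfies $[\g,\g]=\g$. A \emph{simple quotient} is a projection $\pi:G\to G/N$, where $N$ is a closed connected normal subgroup and $G/N$ has a simple Lie algebra; we give $G/N$ the quotient metric. There are finitely many simple quotients, and a simple group has only the identity map. Here is our main result.

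\begin{theorem}[Product Theorem at one scale]\label{main}
Let $G$ be a connected perfect Lie group of dimension $d\geq 1$. There are a neighborhood $U$ of the identity and a constant $C\geq d$ with the following property.\\
Let $\theta\in(0,d)$, $\alpha\in(0,1]$ and
$$\beta\geq C\,\frac{\alpha^2\theta}{d-\theta},$$
and let $\delta>0$ be so small that $\delta^{-\beta}\geq 2^C$. If $A\subset U$ satisfies
\begin{enumerate}
\item $N(A,\delta)\leq\delta^{-\theta}$,
\item $N(\pi(A),\delta^\alpha)\geq\delta^{-\beta}$ for every simple quotient $\pi$,
\item $A$ is $\delta^\alpha$-away from subgroups,
\end{enumerate}
then
$$N(AAA,\delta)>\delta^{-\beta/C}N(A,\delta).$$
\end{theorem}

Under the usual hypotheses, this reads as follows.

\begin{corollary}\label{cor}
With $G$ and $U$ as above, there is $c=c(G)>0$ such that the following holds. Let $0<\kappa\leq\theta<d$, put
$$\epsilon=c\,\frac{\kappa^2(d-\theta)}{\theta},$$
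and let $0<\delta\leq 2^{-1/\epsilon}$. If $A\subset U$ satisfies
\begin{enumerate}
\item $N(A,\delta)\leq\delta^{-\theta-\epsilon}$,
\item $N(\pi(A),\rho)\geq\delta^\epsilon\rho^{-\kappa}$ for all $\rho\geq\delta$ and every simple quotient $\pi$,
\item $A$ is $\delta^{\epsilon}$-away from subgroups, or just $\delta^{d\epsilon/\kappa}$-away from subgroups,
\end{enumerate}
then $N(AAA,\delta)>\delta^{-\epsilon}N(A,\delta)$.
\end{corollary}

In a simple group, only the constant $c$ can be improved.

\begin{theorem}[Optimality]\label{sharp}
Let $G$ be a connected simple Lie group of dimension $d$, and $U$ a neighborhood of the identity. Let $0<\kappa\leq\theta<d$ and
$$\epsilon>\frac1d\cdot\frac{\kappa^2(d-\theta)}{\theta}.$$
For all sufficiently small $\delta$, there is a set $A\subset U$ that is $\delta^\epsilon$-away from subgroups, satisfies $N(A,\delta)\leq\delta^{-\theta}$ and $N(A,\rho)\geq\delta^\epsilon\rho^{-\kappa}$ for all $\rho\geq\delta$, and for which $N(AAA,\delta)/N(A,\delta)$ is bounded independently of $\delta$.
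\end{theorem}

The Product Theorem was first proved for $SU(2)$ by Bourgain and Gamburd \cite{bgsu2} and for $SL(2,\R)$ by Bourgain and Yehudayoff \cite{by}. De Saxc\'e \cite{saxce} treated all simple groups, and He and de Saxc\'e \cite{hs} all perfect groups; their theorem is, to our knowledge, the most general one available. These papers assume non-concentration at every scale, and the theorems of \cite{saxce,hs} do not say how $\epsilon$ depends on the parameters. Corollary~\ref{cor} contains both, and with Theorem~\ref{sharp} it gives the order of the best exponent for each simple group:
\begin{itemize}
\item[-] $\sigma(d-\sigma)$ in the main theorem of \cite{saxce}, which is the case $\kappa=\theta=\sigma$;
\item[-] $\kappa^2(d-\theta)/\theta$ in the two-parameter version \cite[Theorem~3.9]{saxce};
\item[-] $\kappa^3$ in the theorem of He and de Saxc\'e, which is the case $\theta=d-\kappa$, for $\kappa\leq d/2$.
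\end{itemize}
Moreover, in the first case it is enough that $A$ be $\delta^{c(d-\sigma)}$-away from subgroups, an exponent that does not tend to zero with $\sigma$. We do not compute $C$. Also, optimality refers to the single exponent $\epsilon$ shared by the hypotheses and the conclusion, as in \cite{saxce,hs}. When $\kappa$ is much smaller than $\theta$, stronger hypotheses might give faster growth.

The proof shows that for a set of small tripling, $\log N(A,e^{-t})$ grows quadratically in $t$ until it reaches the maximal slope $d$. As in \cite{bgsud,saxce}, we let the set act on its own small elements through the adjoint representation. But we replace the rich torus by scalar operators obtained from a central polynomial, and the sum-product theorem by a pivot argument that gains a fixed amount of entropy at each step. This takes us to positive dimension. We then apply the theorem of He and de Saxc\'e as a black box, for one value of its parameter, to reach almost full dimension, and we finish with a smoothing estimate for convolutions.

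\bigskip

Product theorems of this kind descend from Bourgain's discretized ring theorem \cite{bourgain}, and they are a key step in the proofs of spectral gap in \cite{bgsu2,bs,bisg}. For subsets of $\R$ with a Frostman condition, Guth, Katz and Zahl \cite{gkz} obtained an explicit sum-product exponent, of order $\sigma(1-\sigma)$. Our pivot lemma adapts their halving argument, which in turn builds on Garaev's work over prime fields. Hrushovski and Rodr\'{\i}guez Fanlo \cite{hr} gave qualitative variants of de Saxc\'e's theorem by means of ultraproducts.

\paragraph{}
Section~\ref{approx} collects what we need about sets of small tripling. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{proof}, and Theorem~\ref{sharp} in Section~\ref{examples}.

\paragraph{}
We use the following conventions.
\begin{itemize}
\item[-] Constants implied by $O(\cdot)$ and $\ll$, and the constants $C_i$ and $c_i$, depend only on the metric group $G$, unless a subscript says otherwise. We write $x\simeq y$ for $x\ll y\ll x$.
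\item[-] $B_\rho$ is the open ball of radius $\rho$ around the identity, and $A^k$ is the $k$-fold product set.
\item[-] A set is $\rho$-separated if its points are at mutual distance at least $\rho$. For subsets of a fixed compact set, the size of a maximal $\rho$-separated subset is at least $N(\cdot,\rho)$ and is comparable to it, and $N(\cdot,\rho)\ll_M N(\cdot,M\rho)$.
\end{itemize}

\section{Sets of small tripling}\label{approx}

In this section and the next, $G$ is a connected perfect Lie group. We fix $\delta=e^{-L}\in(0,1)$, parameters $K\geq2$, $s\in(0,L]$ and $h$, and a set $A\subset U$ such that
\begin{gather}
N(AAA,\delta)\leq K\,N(A,\delta),\label{h1}\\
A\text{ is $e^{-s}$-away from subgroups},\label{h2}\\
N(\pi(A),e^{-s})\geq e^h\text{ for every simple quotient }\pi,\qquad h\geq C_0\log K.\label{h3}
\end{gather}
Here $C_0$ is a large constant depending on $G$, and no other constant will depend on it. Since $h\leq ds+O(1)$, taking $C_0$ large ensures that $s\geq2$ and $h\leq 2ds$. We put
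$$S=(A\cup A^{-1}\cup\{1\})^2.$$
This is a symmetric set containing $A$ and $1$. Only powers $S^k$ with $k$ bounded in terms of $G$ will occur. We choose $U$ so small that $\log$ is defined and bi-Lipschitz on these sets, and that $\log$ and $\Ad$ are bi-Lipschitz on their images in each simple quotient.

\subsection{Covering numbers}

Our first task is to pass the tripling bound to quotients, to coarser scales and to small balls. The arguments are standard.

\begin{lemma}\label{cover}
Let $\bar S$ be either $S$ or its image in a simple quotient. For $k\geq 1$ and $\delta\leq\rho\leq\rho'$,
\begin{enumerate}
\item[(a)] $N(S^k,\delta)\leq K^{O_k(1)}N(A,\delta)$ and $N(\bar S^k,\rho)\leq K^{O_k(1)}N(\bar S,\rho)$;
\item[(b)] $N(\bar S^k\cap B_{\rho'},\rho)\leq K^{O_k(1)}\,N(\bar S,\rho)/N(\bar S,\rho')$;
\item[(c)] $N(\bar S^2\cap B_{\rho'},\rho)\gg N(\bar S,\rho)/N(\bar S,\rho')$.
\end{enumerate}
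\end{lemma}
\begin{proof}
The first inequality is the discretized Ruzsa inequality \cite[Theorem~6.8]{tao}. Take $X\subset S^k$ maximal such that the sets $xAB_\delta$, $x\in X$, are disjoint. They lie in $S^{k+1}B_\delta$, so comparing Haar measures gives $|X|\leq K^{O_k(1)}$. By maximality, $S^k\subset XSB_{O(\delta)}$. This inclusion can be projected to a quotient and viewed at scale $\rho$, which proves (a).

For (b), translate $\bar S^k\cap B_{\rho'}$ on the left by the points of a maximal $5\rho'$-separated subset of $\bar S$. The translates lie in $\bar S^{k+1}$, and no ball of radius $\rho$ meets two of them. Hence $N(\bar S^k\cap B_{\rho'},\rho)N(\bar S,\rho')\ll N(\bar S^{k+1},\rho)$, and (a) applies.

For (c), some ball of radius $\rho'/2$ meets $\bar S$ in a set whose covering number at scale $\rho$ is $\gg N(\bar S,\rho)/N(\bar S,\rho')$. Multiply that set on the left by the inverse of one of its elements.
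\end{proof}

\subsection{Producing scalar operators}

From here until the end of \S\ref{positive}, we fix a simple quotient, with Lie algebra $\q$, and write $\bar S$ for the image of $S$ in it. The symbol $\Ad$ refers to the action on $\q$, either of $G$ or of the quotient. We want to realize many scalars as sums of operators $\pm\Ad a$.

Let $E$ be the real span of $\Ad G$ in $\End_\R(\q)$, and $n=\dim_\R E$. By Schur's lemma, the commutant $\F$ of $E$ is a division algebra. It is commutative, because $\q=[\q,\q]$ and $TT'[x,y]=[Tx,T'y]=T'T[x,y]$ for $T,T'\in\F$. So $\F$ is $\R$ or $\C$, and by Wedderburn's theorem
$$E=\End_\F(\q).$$
We give $\q$ a Euclidean norm, Hermitian if $\F=\C$, and $E$ the operator norm.

The next lemma is a form of the escape property of \cite[\S2.1]{saxce}, and is proved with the same tool.

\begin{lemma}\label{span}
There are $a_1,\dots,a_n\in S^n$ such that the operators $e_i=\Ad a_i$ form a real basis of $E$, in which the coordinates of any $T\in E$ are bounded by $e^{O(s)}\|T\|$.
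\end{lemma}
\begin{proof}
Among the bases of the span of $\log S$ that are contained in $\log S$, choose one whose volume is at least half the supremum. Complete it with zeros to a $d$-tuple $X=(X_1,\dots,X_d)$. By Cramer's rule, each element of $\log S$ is a linear combination of the $X_i$ with coefficients bounded by $2$.

For $X'\in\g^d$, put $\Phi(X')=\sum\det(w_1,\dots,w_n)^2$. Here the determinant is taken in a fixed basis of $E$, and the sum is over all $n$-tuples of words of length between $0$ and $n$ in the operators $\Ad e^{X'_i}$. The function $\Phi$ is real-analytic.

Suppose that $\Phi(X')=0$ and $\|X'-X\|=\rho$, with $\rho$ less than a small constant. The words above span the unital algebra $W$ generated by the $\Ad e^{X_i'}$, so $W\neq E$. Thus $H=\{g\in G\,|\,\Ad g\in W\}$ is a proper closed subgroup. The power series of the logarithm shows that $\ad X_i'\in W$. Hence the exponential of any linear combination of the $X_i'$ is in the identity component $H^0$, and $S$ lies within $O(\rho)$ of $H^0$. By (\ref{h2}), $\rho\gg e^{-s}$.

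So $X$ is at distance $\gg e^{-s}$ from the zeros of $\Phi$. On a compact set, a real-analytic function is bounded below in absolute value by a constant times a power of the distance to its zero set \cite{lojasiewicz}. Therefore $\Phi(X)\geq e^{-O(s)}$. One of the determinants is then at least $e^{-O(s)}$ in absolute value, and we conclude by Cramer's rule.
\end{proof}

Call an element of $E$ \emph{short} if it is a sum of $O(1)$ terms $\pm\Ad a$ with $a\in S^{O(1)}$. A scalar $z\in\F$ is short if $z\cdot\id$ is. Sums and products of boundedly many short operators are short.

\begin{lemma}\label{scalars}
There are $M=O(1)$ linear maps $\psi_1,\dots,\psi_M:E\to\F$ such that $\psi_j(\Ad a)$ is short for all $j$ and all $a\in S^2$, and
$$e^{-O(s)}\|T\|\leq\max_j|\psi_j(T)|\ll\|T\|\qquad(T\in E).$$
\end{lemma}
\begin{proof}
By a theorem of Formanek and Razmyslov \cite{formanek,razmyslov}, the matrix algebra $E$ has a central polynomial. This is a multilinear non-commutative polynomial $p(x_1,\dots,x_\ell)$, with integer coefficients, whose values on $E$ are scalar operators and are not all zero. For $j=(i_0,\dots,i_\ell)\in\{1,\dots,n\}^{\ell+1}$, define
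$$\psi_j(T)\cdot\id=p(e_{i_0}Te_{i_1},e_{i_2},\dots,e_{i_\ell}).$$
Only the lower bound requires proof. If $T\neq0$, the products $b_0Tb_1$ span $E$, so $p(b_0Tb_1,b_2,\dots,b_\ell)\neq0$ for some $b_i\in E$. By compactness, there are $b_i$ of norm $1$ for which this expression has norm $\gg\|T\|$. Now expand each $b_i$ in the basis of Lemma~\ref{span}.
\end{proof}

\subsection{Elements of prescribed size}

We now show that the sizes of the elements of $\bar S^2$ leave no long gap on the logarithmic scale. The idea of counting the conjugates of a smallest element is taken from Breuillard and Green \cite[\S3]{bg3}, who credit their referee with the form closest to ours.

\begin{lemma}\label{nogap}
There is a constant $C_1$ such that, whenever $s\leq t\leq L-C_1s$, some $b\in\bar S^2$ satisfies
$$e^{-t-C_1s}\leq d(b,1)<e^{-t}.$$
\end{lemma}
\begin{proof}
By (\ref{h3}), $\bar S$ has an $e^{-s}$-separated subset $S_0$ with at least $e^h$ elements. In particular $\bar S^2$ has elements outside $B_{e^{-t}}$. Let $\rho$ be the infimum of their distances to $1$, choose $b\in\bar S^2$ with $\rho\leq d(b,1)\leq2\rho$, and put $v=\log b$ and $\eta=e^{-t-C_1s}$.

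Suppose the lemma fails. Then two points of $\bar S$ at distance less than $\rho$ are at distance less than $\eta$, so $N(\bar S,\eta)\ll N(\bar S,\rho)$. By Lemma~\ref{cover}(b),
$$N(\bar S^{2n+4}\cap B_{O(\rho)},\eta)\leq K^{O(1)}.$$
For $x\in\bar S$, the vector $(\Ad x)e_iv$ is the logarithm of a conjugate of $b$ lying in $\bar S^{2n+4}\cap B_{O(\rho)}$. Thus the image of $\bar S$ under
$$x\longmapsto\big((\Ad x)e_iv\big)_{1\leq i\leq n}$$
is covered by $K^{O(1)}$ balls of radius $O(\eta)$.

On the other hand, every unit vector of $\q$ is the image of $v/\|v\|$ under an element of $E$ of norm $1$. By Lemma~\ref{span}, this gives $\max_i\|Te_iv\|\geq e^{-O(s)}\|T\|\|v\|$ for all $T\in E$. Taking $T=\Ad x-\Ad x'$, we see that the images of the points of $S_0$ are $e^{-t-O(s)}$-separated. If $C_1$ is large, each of the above balls contains at most one of them. So $e^h\leq K^{O(1)}$, which contradicts (\ref{h3}) when $C_0$ is large.
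\end{proof}

\section{Proof of the product theorem}\label{proof}

\subsection{The pivot}

All the growth at small dimension comes from the following lemma. The use of the maps $q\mapsto q/2$ and $q\mapsto(q+v)/2$ to find a gap in a set of quotients is due to Guth, Katz and Zahl \cite{gkz}. We keep track of the size of the denominator $z$, instead of bounding it below. A small denominator then moves the scale of the output, but costs nothing in cardinality.

\begin{lemma}\label{pivot}
Let $V$ be a normed space over $\F$. Let $X\subset V$ be a finite $\eta$-separated set containing $0$, and $v\in X$ an element of maximal norm $\Delta$. Let $Y$ be a $\tau$-separated subset of the closed unit disc of $\F$, with $|Y|\geq2$. Assume that
$$\Delta/\eta>4|X|^2|Y|^2/\tau.$$
Then there are $z\in(Y-Y)\setminus\{0\}$, $m\in X-X$ and $\iota\in\{0,1\}$ such that the vectors
$$2zx+y(m+\iota zv),\qquad(x,y)\in X\times Y,$$
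have norm at most $5|z|\Delta$ and are at mutual distance at least $2|z|\eta$.
\end{lemma}
\begin{proof}
Let $D$ be the set of quotients $m/z$, with $m\in X-X$ and $z\in(Y-Y)\setminus\{0\}$, and let $\rho=\eta/\tau$. Then $0\in D$ and $\Delta>4\rho|D|$.

We claim that for some $q\in D$ with $\|q\|\leq2\Delta$ and some $\iota\in\{0,1\}$, the point $\xi=(q+\iota v)/2$ satisfies $d(\xi,D)>\rho$. Suppose not. If a point $u$ of the real segment $[0,v]$ is within $2\rho$ of $q\in D$, then $\|q\|\leq 2\Delta$, and $(u+\iota v)/2$ is within $\rho$ of $(q+\iota v)/2$, hence within $2\rho$ of $D$. Starting from $u=0$, we find that all points $j2^{-k}v$ with $0\leq j<2^k$ are within $2\rho$ of $D$. So the segment is covered by $|D|$ closed balls of radius $2\rho$. This gives $\Delta\leq4\rho|D|$, a contradiction.

The points $x+y\xi$ have norm at most $5\Delta/2$. Two of them with the same $y$ and different $x$ are at distance at least $\eta$. If $y\neq y'$, then
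$$\|(x+y\xi)-(x'+y'\xi)\|=|y-y'|\,\Big\|\xi-\frac{x'-x}{y-y'}\Big\|\geq\tau\rho=\eta.$$
It remains to write $q=m/z$ and to multiply by $2z$.
\end{proof}

\subsection{From one scale to positive dimension}\label{positive}

Write $\varphi(t)=\log N(\bar S,e^{-t})$. This function is non-negative and non-decreasing, and $\varphi(s)\geq h$. We show that it grows quadratically until it is comparable to $t$.

\begin{proposition}\label{quadratic}
For all $t\in[s,L]$,
$$\varphi(t)\gg\min\Big(t,\ \frac{ht^2}{s^2}\Big).$$
\end{proposition}
\begin{proof}
For $t=O(s)$ this follows from $\varphi(t)\geq h$. So we may assume that $t/s$, and hence $L/s$, exceeds a large constant. Put $\Sigma_k=\log\bar S^k\subset\q$.

\medskip
\noindent\underline{Choice of the scalars.}
Let $S_0\subset\bar S$ be $e^{-s}$-separated, with $|S_0|\geq e^h$. By Lemma~\ref{scalars}, there is a constant $C_2$ such that, with $\tau=e^{-C_2s}$, any two points of $S_0$ are sent to points at distance at least $\tau$ by one of the maps $\psi_j\circ\Ad$. Therefore
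$$\prod_{j=1}^M N(\psi_j(\Ad S_0),\tau/3)\geq e^h.$$
So one of the bounded sets $\psi_j(\Ad S_0)$ has a $\tau$-separated subset of diameter at most $1$ and size $\gg e^{h/M}$. Subtract one of its elements from all of them, and discard points if necessary. Since $h$ is large and $h\leq2ds$, we obtain a $\tau$-separated set $Y$ of short scalars in the unit disc, with
$$e^{2c_1h}\leq|Y|\leq e^s$$
for some constant $c_1>0$.

Put $w=(C_2+6)s$. Lemma~\ref{nogap} gives $b\in\bar S^2$ such that $d(b,1)\geq e^{-O(s)}$ and $d(b,1)$ is less than a small constant times $e^{-w}$. For a suitable $j$, the short scalar $z_0=\psi_j(\Ad b-\id)$ then satisfies
$$e^{-O(s)}\leq|z_0|\leq\tfrac12e^{-w}.$$
Fix a constant $C_3$ such that $\tau|z_0|e^{-2w}\geq e^{-C_3s}$.

\medskip
\noindent\underline{One step.}
Let $\Gamma(u)=\varphi(u+w)-\varphi(u)$. Call \emph{$u$-cluster} an $e^{-u-w}$-separated set $X\subset\Sigma_2$ that contains $0$, consists of vectors of norm at most $e^{-u}$, and satisfies $2\leq|X|\leq e^s$. We claim that if $X$ is a $u$-cluster and $C_3s\leq u\leq L-C_3s$, then there are $u'$ and a $u'$-cluster $X'$ with
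\begin{gather}
u+w\leq u'\leq u+C_3s-w,\label{shift}\\
\Gamma(u')\geq\log|X|+c_1h,\qquad\log|X'|\geq\min\big(s/2,\ \log|X|+c_1h\big).\label{gain}
\end{gather}

Let $\Delta\in[e^{-u-w},e^{-u}]$ be the largest norm in $X$. The set $X$ is $\eta$-separated for $\eta=\Delta e^{-w}$, and
$$4|X|^2|Y|^2/\tau\leq4e^{(C_2+4)s}<e^w.$$
So Lemma~\ref{pivot} applies. With its notation, let
$$Z=\{z_0(2zx+y(m+\iota zv))\,|\,x\in X,\ y\in Y\},\qquad e^{-u'}=|z_0z|\Delta.$$
Since $\tau\leq|z|\leq2$, the choices of $z_0$ and $C_3$ give (\ref{shift}). The set $Z$ has $|X||Y|$ elements, all of norm at most $5e^{-u'}$, and it is $2e^{-u'-w}$-separated.

The scalars $z_0$, $z$ and $y$ are short. Hence each element of $Z$ is a sum of $O(1)$ terms $\pm(\Ad a)x$, with $a\in\bar S^{O(1)}$ and $x\in X$. By the Campbell--Hausdorff formula, such a sum differs by $O(e^{-2u})$ from the logarithm of the product of the corresponding elements $ae^{\pm x}a^{-1}$. So $Z$ lies within $O(e^{-2u})$ of $\Sigma_k$, for some $k=O(1)$. As $u'+w\leq u+C_3s\leq2u$, this error is $O(e^{-u'-w})$. As also $u'+w\leq L$, Lemma~\ref{cover}(b) gives
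$$|X||Y|\ll N\big(\bar S^k\cap B_{O(e^{-u'})},e^{-u'-w}\big)\leq K^{O(1)}e^{\Gamma(u')}.$$
Thus $\Gamma(u')\geq\log|X|+2c_1h-O(\log K)$.

By Lemma~\ref{cover}(c), the vectors of $\Sigma_2$ of norm at most $e^{-u'}$ include an $e^{-u'-w}$-separated set that contains $0$ and has $\gg e^{\Gamma(u')}$ elements. If it has more than $e^s$ elements, keep $\lfloor e^s\rfloor$ of them, including $0$. For $C_0$ large, the errors $O(\log K)$ and $O(1)$ add up to less than $c_1h$, and (\ref{gain}) follows. Note that $X'$ is again in $\Sigma_2$, so the length of the products does not increase when the step is repeated.

\medskip
\noindent\underline{Iteration.}
By Lemma~\ref{nogap}, there is $x_0\in\Sigma_2$ of norm $e^{-u_0}$, with $C_3s\leq u_0\leq C_4s$. Then $\{0,x_0\}$ is a $u_0$-cluster. Let $J=\lfloor(t/s-C_4)/C_3\rfloor$, so that $J\gg t/s$. We may apply the claim $J$ times, and get $u_1,\dots,u_J$ with
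$$u_{j-1}+w\leq u_j,\qquad u_j+w\leq(C_4+jC_3)s\leq t,\qquad\Gamma(u_j)\geq\min(s/2,\ jc_1h).$$
The intervals $[u_j,u_j+w]$ do not overlap. Hence
$$\varphi(t)\geq\sum_{j=1}^J\Gamma(u_j)\gg\min(Js,J^2h)\gg\min\Big(t,\ \frac{ht^2}{s^2}\Big).\qedhere$$
\end{proof}

\subsection{From positive dimension to almost full dimension}

We return to the group $G$. The logarithmic scale at which the two bounds of Proposition~\ref{quadratic} meet is
$$T=s^2/h.$$
From $s\geq2$ and $h\leq2ds$, we get $s\leq2dT$, $T\gg1$ and $\log K\ll T$. Beyond the scale $T$, the set $S$ is non-concentrated with an exponent that depends only on $G$, so the following result can be used without loss.

\begin{theorem}[He and de Saxc\'e {\cite[Theorem~1.2]{hs}}]\label{hesaxce}
Let $G$ be a connected perfect Lie group of dimension $d$. There is a neighborhood $U_0$ of the identity such that for each $\kappa_0>0$ there is $\epsilon_0>0$ for which the following holds when $\rho$ is small enough. Suppose that $B\subset U_0$ is $\rho^{\epsilon_0}$-away from subgroups, that $N(B,\rho)\leq\rho^{-d+\kappa_0}$, and that
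$$N(\pi_{G/N}(B),\rho')\geq\rho^{\epsilon_0}\rho'^{-\kappa_0}$$
for all $\rho'\geq\rho$ and all proper closed connected normal subgroups $N$. Then $N(BBB,\rho)\geq\rho^{-\epsilon_0}N(B,\rho)$.
\end{theorem}

We take $U$ small enough that $S\subset U_0$.

\begin{lemma}\label{almost}
For all $\rho\in[\delta,1]$, we have $N(S,\rho)\geq e^{-O(T)}\rho^{-d+1/100}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{quadratic}, there is a constant $\kappa_0\in(0,\frac1{100}]$ such that $\varphi(t)\geq\kappa_0t$ for $2dT\leq t\leq L$, in each simple quotient. The Lie algebra of a proper closed connected normal subgroup $N$ lies in a maximal ideal. As $G$ is perfect, this ideal defines a simple quotient, which is a $1$-Lipschitz image of $G/N$. Therefore
$$N(\pi_{G/N}(S),\rho')\geq e^{-2d\kappa_0T}\rho'^{-\kappa_0}\qquad(\rho'\geq\delta).$$
Let $\epsilon_0$ be given by Theorem~\ref{hesaxce}, and suppose that $\delta\leq\rho\leq e^{-C_5T}$, for a large constant $C_5$. Then $\rho$ is small enough for that theorem, and $\rho^{\epsilon_0}$ is less than both $e^{-2d\kappa_0T}$ and $e^{-s}$. Moreover, by Lemma~\ref{cover}(a),
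$$N(S^3,\rho)\leq K^{O(1)}N(S,\rho)<\rho^{-\epsilon_0}N(S,\rho).$$
So the hypothesis on the size of the set must fail, that is, $N(S,\rho)>\rho^{-d+\kappa_0}$. For $\rho>e^{-C_5T}$ the lemma is trivial.
\end{proof}

\subsection{From almost full dimension to a set of large measure}

It remains to remove the $1/100$ in Lemma~\ref{almost}. For this we need the fact that convolution on a perfect group gains smoothness. Estimates of this kind were used in \cite{trou} for compact semisimple groups and in \cite{bisg} for simple groups. We give a direct proof in our setting. Recall that a connected perfect Lie group is unimodular.

\begin{lemma}\label{smoothing}
Let $\Omega\subset G$ be compact and $r\in(0,1]$. Let $f,g:G\to[-1,1]$ be $r^{-1}$-Lipschitz functions supported in $\Omega$, and $\Phi=f*g$. For all $W\in\g$ with $\|W\|\leq r$,
$$\int_G|\Phi(xe^W)-\Phi(x)|^2\,dx\ll_\Omega r^{1/12}.$$
\end{lemma}
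\begin{proof}
Constants in this proof may depend on $\Omega$. Identify $\g$ with $\R^d$ by an orthonormal basis. Let $\rho=r^{2/3}$ and $I=[-\rho,\rho]^d$, and write $\check g(y)=g(y^{-1})$. By right-invariance of the Haar measure,
$$\Phi(x)=\int_{\Omega'}\avg_{Y\in I}f(xbe^Y)\,\check g(be^Y)\,db,$$
where $\Omega'$ is a compact set depending only on $\Omega$, and $\avg$ is the mean for Lebesgue measure.

For $Z\in2I$ and $b\in\Omega'$, put $Z_b=(\Ad b^{-1})Z$. The points $xe^Zbe^Y$ and $xbe^{Y+Z_b}$ are at distance $O(\rho^2)$, so the values of $f$ there differ by $O(r^{1/3})$. Choose $M=O(1)$ such that $Y+Z_b$ always lies in the cube $MI$. On this cube, consider the functions
$$f_a(Y)=f(ae^Y),\qquad g_b(Y)=M^d\,1_I(Y)\,\check g(be^Y),$$
and their Fourier coefficients $\hat f_a(\xi)$ and $\hat g_b(\xi)$, for $\xi\in\frac{\pi}{M\rho}\mathbb Z^d$, with respect to the normalized measure. Then $\sum_\xi|\hat f_a(\xi)|^2\leq1$ and $\sum_\xi|\hat g_b(\xi)|^2\ll1$. Let $b\cdot\xi$ be the image of $\xi$ under the transpose of $\Ad b^{-1}$. Parseval's identity gives
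$$\Phi(xe^Z)=\int_{\Omega'}\sum_\xi\hat f_{xb}(\xi)\overline{\hat g_b(\xi)}\,e^{i\langle b\cdot\xi,Z\rangle}\,db+O(r^{1/3}).$$
We apply this to $Z$ and $Z+W$, for $Z\in I$, and subtract. The frequencies with $\|\xi\|\leq r^{-5/6}$ contribute $O(r^{1/6})$. The function $\Phi$ is $O(r^{-1})$-Lipschitz, so replacing $e^{Z+W}$ by $e^Ze^W$ costs $O(\rho)$. Thus
\begin{equation}\label{diff}
\Phi(xe^Ze^W)-\Phi(xe^Z)=\Psi(x,Z)+O(r^{1/6}),
\end{equation}
where
$$\Psi(x,Z)=\int_{\Omega'}\sum_{\|\xi\|>r^{-5/6}}\hat f_{xb}(\xi)\overline{\hat g_b(\xi)}\,\big(e^{i\langle b\cdot\xi,W\rangle}-1\big)e^{i\langle b\cdot\xi,Z\rangle}\,db.$$
Expand $|\Psi|^2$ and average over $Z\in I$. We use $|\avg_{Z\in I}e^{i\langle\omega,Z\rangle}|\ll(1+\rho\|\omega\|)^{-1}$ and
$$2|\hat f_{xb}(\xi)\hat g_b(\xi)\hat f_{xb'}(\xi')\hat g_{b'}(\xi')|\leq|\hat f_{xb}(\xi)\hat g_{b'}(\xi')|^2+|\hat f_{xb'}(\xi')\hat g_b(\xi)|^2.$$
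The two terms on the right play symmetric roles. The quantity $F(\xi)=\int_G|\hat f_{xb}(\xi)|^2dx$ does not depend on $b$, and $\sum_\xi F(\xi)=\|f\|_2^2\ll1$. Hence
\begin{equation}\label{square}
\int_G\avg_{Z\in I}|\Psi(x,Z)|^2dx\ll\sum_{\|\xi\|>r^{-5/6}}F(\xi)\int_{\Omega'}\sum_{\xi'}|\hat g_{b'}(\xi')|^2\int_{\Omega'}\frac{db}{1+\rho\|b\cdot\xi-b'\cdot\xi'\|}\,db'.
\end{equation}

This is where we use that $G$ is perfect. No nonzero vector is orthogonal to $[\g,\g]$, so for each unit vector $\xi$, the map $b\mapsto b\cdot\xi$ has nonzero differential at every point. By compactness and Fubini's theorem in local charts, it follows that
$$\big|\{b\in\Omega'\,|\,\|b\cdot\xi-\omega\|\leq u\|\xi\|\}\big|\ll u,$$
uniformly in $\xi\neq0$, $\omega\in\R^d$ and $u>0$. Taking $u=(\rho\|\xi\|)^{-1/2}$, we bound the innermost integral in (\ref{square}) by $O((\rho\|\xi\|)^{-1/2})=O(r^{1/12})$. So the right side of (\ref{square}) is $O(r^{1/12})$.

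The left side of (\ref{diff}) vanishes for $x$ outside a fixed compact set, and the integral of its square over $x$ does not depend on $Z$. The lemma follows.
\end{proof}

\begin{proposition}\label{large}
Let $\mu$ be a probability measure on a compact set $\Omega\subset G$, and $M\geq1$. Suppose that $\mu(xB_\rho)\leq M\rho^{d-1/100}$ for all $x\in G$ and $\rho\in[\delta,1]$. Then
$$N((\supp\mu)^4,\delta)\gg_\Omega M^{-4}\delta^{-d}.$$
\end{proposition}
\begin{proof}
Again constants may depend on $\Omega$. For $r$ at most a small constant $r_0$, let $P_r\geq0$ be a function of integral $1$, supported in $\exp\{\|W\|\leq r\}$, bounded by $O(r^{-d})$ and $O(r^{-d-1})$-Lipschitz. We may assume that $\delta\leq r_0$. For $r\in[\delta,r_0]$, the functions $\mu*P_r$ and $P_r*\mu$ are bounded by $O(Mr^{-1/100})$ and are $O(Mr^{-1-1/100})$-Lipschitz.

Put $F_r=(\mu*P_r)^{*4}$ and $D=P_r-P_{2r}$. For $\delta\leq r\leq r_0/2$,
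$$F_r-F_{2r}=\sum_{j=1}^4(\mu*P_r)^{*(j-1)}*\mu*D*(\mu*P_{2r})^{*(4-j)}.$$
The terms $j=3,4$ contain the factor $(P_r*\mu)^{*2}*D$. The function $D$ has integral $0$ and $\|D\|_1\leq2$. So Lemma~\ref{smoothing}, applied at scale $2r$ to a suitable multiple of $P_r*\mu$, shows that this factor has $L^2$-norm $O(M^2r^{1/24-1/50})$. The terms $j=1,2$ contain the factor $D*(\mu*P_{2r})^{*2}$, which satisfies the same bound after the change of variable $x\mapsto x^{-1}$. All other factors are probability measures, so
$$\|F_r-F_{2r}\|_2\ll M^2r^{1/24-1/50}.$$
Sum over $r=2^j\delta$, and use $\|F_r\|_2\leq\|P_r\|_2\ll1$ for $r\simeq r_0$. We get $\|F_\delta\|_2\ll M^2$. As $F_\delta$ has integral $1$, its support has measure $\gg M^{-4}$, by the Cauchy--Schwarz inequality. This support lies within $O(\delta)$ of $(\supp\mu)^4$.
\end{proof}

The estimates of this section combine into a lower bound for the size of a set of small tripling.

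\begin{theorem}\label{size}
If $A\subset U$ satisfies (\ref{h1}), (\ref{h2}) and (\ref{h3}), then
$$\log N(A,\delta)\gg\min\Big(L,\ \frac{hL^2}{s^2}\Big)\qquad\text{and}\qquad\log N(A,\delta)\geq dL-O\Big(\frac{s^2}{h}\Big).$$
\end{theorem}
\begin{proof}
We have $\log N(A,\delta)\geq h\geq C_0\log K$. So Lemma~\ref{cover}(a) gives $\log N(S,\delta)\leq2\log N(A,\delta)$, and the first bound is Proposition~\ref{quadratic} for $t=L$.

Let $\mu$ be the uniform probability measure on a maximal $\delta$-separated subset of $S$. The part of this subset in a ball of radius $\rho$ has a left translate in $S^2\cap B_{2\rho}$. By Lemma~\ref{cover}(b) and Lemma~\ref{almost}, for $\rho\in[\delta,1]$,
$$\mu(xB_\rho)\ll\frac{N(S^2\cap B_{2\rho},\delta)}{N(S,\delta)}\leq\frac{K^{O(1)}}{N(S,\rho)}\leq e^{O(T)}\rho^{d-1/100}.$$
Proposition~\ref{large} gives $N(S^4,\delta)\geq e^{-O(T)}\delta^{-d}$. The second bound follows from Lemma~\ref{cover}(a), since $\log K\ll T$.
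\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C\geq C_0$, and suppose that $A$ satisfies the hypotheses but not the conclusion. Then (\ref{h1}), (\ref{h2}) and (\ref{h3}) hold with $K=\delta^{-\beta/C}\geq2$, $s=\alpha L$ and $h=\beta L$. Theorem~\ref{size} gives
$$\theta\gg\min(1,\beta/\alpha^2)\qquad\text{and}\qquad d-\theta\ll\alpha^2/\beta,$$
with constants independent of $C$. If $\beta\leq\alpha^2$, the first bound gives $\beta\ll\alpha^2\theta$. Otherwise it gives $\theta\gg1$, while the second gives $\beta\ll\alpha^2/(d-\theta)$. In both cases $\beta\ll\alpha^2\theta/(d-\theta)$, which is a contradiction if $C$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
With $C\geq d$ as in Theorem~\ref{main}, put
$$\alpha=\frac{\kappa(d-\theta)}{8C\theta}\leq1,\qquad\beta=\frac{\kappa\alpha}2,\qquad\epsilon=\frac\beta C=\frac{\kappa^2(d-\theta)}{16C^2\theta}.$$
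Then $\epsilon\leq\frac12\min(\theta,d-\theta)$, so $\theta'=\theta+\epsilon$ satisfies
$$\frac{C\alpha^2\theta'}{d-\theta'}\leq\frac{4C\alpha^2\theta}{d-\theta}=\beta.$$
Moreover $N(\pi(A),\delta^\alpha)\geq\delta^{\epsilon-\kappa\alpha}\geq\delta^{-\beta}$, and $\epsilon\leq d\epsilon/\kappa\leq\alpha$. So Theorem~\ref{main} applies with the parameters $\theta'$, $\alpha$ and $\beta$.
\end{proof}

\section{Approximate subgroups of quadratic growth}\label{examples}

We now show that the quadratic growth of Proposition~\ref{quadratic} does occur. The examples are thickened nilprogressions of large step. Nilprogressions are the basic examples of approximate groups \cite{bgt}, and they appear here because a small ball in $G$ is nilpotent up to a much smaller error. For $\lambda>0$, define a convex $C^1$ function by
$$F_\lambda(t)=\begin{cases}dt^2/(2\lambda)&\text{if }0\leq t\leq\lambda,\\ d(t-\lambda/2)&\text{if }t\geq\lambda.\end{cases}$$

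\begin{proposition}\label{example}
Let $G$ be a connected simple Lie group of dimension $d$, let $U$ be a neighborhood of the identity, and let $\lambda,\eta>0$. For $\delta$ small enough, there is a set $A\subset U$ that is $\delta^\eta$-away from subgroups, with $N(AAA,\delta)\ll_{\lambda,\eta}N(A,\delta)$ and
$$\delta^{-F_\lambda(t)+\eta}\leq N(A,\delta^t)\leq\delta^{-F_\lambda(t)-\eta}\qquad(0\leq t\leq1).$$
\end{proposition}
\begin{proof}
A real simple Lie algebra has a basis with rational structure constants \cite{borel}. After scaling, we get a lattice $\Lambda\subset\g$ with $[\Lambda,\Lambda]\subset\Lambda$. Fix an integer $k\geq2$ with $k>4d\lambda/\eta$. Constants in this proof may depend on $k$. Put
$$x=\delta^{\lambda/k},\qquad R=x^{-1/(k+1)}.$$
Then $(xR)^{k+1}=x^k$, and as $\delta\to0$ we have $R\to\infty$ and $xR^k\to0$. Let $A=\exp P$, where
$$P=\Big\{\sum_{i=1}^kx^iv_i+y\ \Big|\ v_i\in\Lambda,\ \|v_i\|\leq R^i,\ \|y\|\leq x^k\Big\}.$$
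The elements of $P$ have norm $O(xR)$, so $A\subset U$ for small $\delta$.

\medskip
\noindent\underline{Tripling.}
Expand the logarithm of a product of three elements of $A$ by the Campbell--Hausdorff formula. The vectors $y$ and the brackets of length greater than $k$ contribute $O(x^k)$. By multilinearity, what remains is a finite sum $\sum_{i\geq1}x^iv_i'$, with $v_i'\in\frac1m\Lambda$ and $\|v_i'\|\ll R^i$, for an integer $m$ depending only on $k$. The terms with $i>k$ are again $O(x^k)$. For $i\leq k$, the set of possible $v_i'$ is covered by $O(1)$ translates of $\{v\in\Lambda\,|\,\|v\|\leq R^i\}$. Hence $\log(AAA)$ is covered by $O(1)$ translates of $P$, and $N(AAA,\delta)\ll N(A,\delta)$.

\medskip
\noindent\underline{Covering numbers.}
Let $0\leq j\leq k$. Since $xR^k\to0$, the difference of two sums $\sum_{i\leq j}x^iv_i$ is dominated by its first nonzero term. So distinct choices of $(v_1,\dots,v_j)$ give points at distance $\gg x^j$. The remaining part of an element of $P$ has norm $O(x^j)$, because $xR^{j+1}\leq1$. Therefore
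$$N(A,x^j)\simeq R^{dj(j+1)/2}=\delta^{-\frac{d\lambda}2\cdot\frac{j(j+1)}{k(k+1)}}.$$
We have $x^j=\delta^{j\lambda/k}$, and the exponent $\frac{d\lambda}2\cdot\frac{j(j+1)}{k(k+1)}$ is within $d\lambda/k$ of $F_\lambda(j\lambda/k)$. As $F_\lambda$ is $d$-Lipschitz, the required bounds follow for $t\leq\lambda$ by monotonicity. For $t\geq\lambda$,
$$N(A,\delta^t)\simeq N(A,x^k)(x^k/\delta^t)^d\simeq\delta^{-F_\lambda(t)}.$$

\noindent\underline{Distance to subgroups.}
Fix a basis of $\Lambda$. For small $\delta$, the set $A$ contains $e^{xv}$ for each $v$ in this basis. These elements are at distance $\gg x$ from the trivial subgroup. Let $H$ be any other proper closed connected subgroup, with Lie algebra $\h$. No nonzero proper subspace of $\g$ is an ideal. So, by compactness of the Grassmannians, there are a basis vector $v$ and a unit vector $u\in\h$ with $d([v,u],\h)\gg1$. Then $d((\Ad e^{xv})u,\h)\gg x$. Since $\Ad H$ preserves $\h$, this gives $d(e^{xv},H)\gg x$. As $\lambda/k<\eta$, the set $A$ is $\delta^\eta$-away from subgroups for small $\delta$.
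\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $\lambda=2(d-\theta)/\theta$. If $\lambda\leq1$, then $F_\lambda(1)=d-\frac d\theta(d-\theta)<\theta$. If $\lambda\geq1$, then $d-\theta\geq d/3$, and $F_\lambda(1)=\frac{d\theta}{4(d-\theta)}<\theta$. Also, $F_\lambda$ lies above its tangent at $\kappa\lambda/d\leq\lambda$, so that
$$F_\lambda(t)\geq\kappa t-\frac{\kappa^2\lambda}{2d}=\kappa t-\frac{\kappa^2(d-\theta)}{d\theta}\qquad(t\geq0).$$
Apply Proposition~\ref{example} with $\eta$ less than both $\theta-F_\lambda(1)$ and $\epsilon-\frac{\kappa^2(d-\theta)}{d\theta}$.
\end{proof}

\begin{remark}
The condition on $\beta$ in Theorem~\ref{main} is also of optimal order in simple groups. Indeed, for $\lambda=2(d-\theta)/\theta$ and $\alpha\leq\min(1,\lambda)$,
$$F_\lambda(\alpha)=\frac d4\cdot\frac{\alpha^2\theta}{d-\theta}.$$
For any smaller $\beta>0$, and $\eta$ small enough, the sets of Proposition~\ref{example} satisfy the three numbered hypotheses of Theorem~\ref{main} and have bounded tripling.
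\end{remark}

\begin{thebibliography}{99}

\bibitem{bs} Y. Benoist and N. de Saxc\'e. A spectral gap theorem in simple Lie groups. \emph{Invent. Math.} 205 (2016), 337--361.

\bibitem{borel} A. Borel. Compact Clifford--Klein forms of symmetric spaces. \emph{Topology} 2 (1963), 111--122.

\bibitem{bourgain} J. Bourgain. On the Erd\H{o}s--Volkmann and Katz--Tao ring conjectures. \emph{Geom. Funct. Anal.} 13 (2003), 334--365.

\bibitem{bgsu2} J. Bourgain and A. Gamburd. On the spectral gap for finitely-generated subgroups of $SU(2)$. \emph{Invent. Math.} 171 (2008), 83--121.

\bibitem{bgsud} J. Bourgain and A. Gamburd. A spectral gap theorem in $SU(d)$. \emph{J. Eur. Math. Soc.} 14 (2012), 1455--1511.

\bibitem{by} J. Bourgain and A. Yehudayoff. Expansion in $SL_2(\R)$ and monotone expanders. \emph{Geom. Funct. Anal.} 23 (2013), 1--41.

\bibitem{bisg} R. Boutonnet, A. Ioana and A. Salehi Golsefidy. Local spectral gap in simple Lie groups and applications. \emph{Invent. Math.} 208 (2017), 715--802.

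\bibitem{bg3} E. Breuillard and B. Green. Approximate groups III: the unitary case. arXiv:1006.5160.

\bibitem{bgt} E. Breuillard, B. Green and T. Tao. The structure of approximate groups. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 116 (2012), 115--221.

\bibitem{formanek} E. Formanek. Central polynomials for matrix rings. \emph{J. Algebra} 23 (1972), 129--132.

\bibitem{gkz} L. Guth, N. H. Katz and J. Zahl. On the discretized sum-product problem. \emph{Int. Math. Res. Not.} (2021); arXiv:1804.02475.

\bibitem{hs} W. He and N. de Saxc\'e. Sum-product for real Lie groups. \emph{J. Eur. Math. Soc.} 23 (2021), 2127--2151. Numbering as in arXiv:1806.06375.

\bibitem{hr} E. Hrushovski and A. Rodr\'{\i}guez Fanlo. On metric approximate subgroups. arXiv:2209.01262.

\bibitem{lojasiewicz} S. \L ojasiewicz. \emph{Ensembles semi-analytiques}. Lecture notes, IHES, 1965.

\bibitem{razmyslov} Yu. P. Razmyslov. On a problem of Kaplansky. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973), 483--501.

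\bibitem{trou} N. de Saxc\'e. Trou dimensionnel dans les groupes de Lie compacts semisimples via les s\'eries de Fourier. \emph{J. Anal. Math.} 120 (2013), 311--331.

\bibitem{saxce} N. de Saxc\'e. A product theorem in simple Lie groups. \emph{Geom. Funct. Anal.} 25 (2015), 915--941. Numbering as in arXiv:1405.2003.

\bibitem{tao} T. Tao. Product set estimates for non-commutative groups. \emph{Combinatorica} 28 (2008), 547--594.

\end{thebibliography}

\end{document}
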